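# Minimal prime classes of binary structures, and the unavoidable substructures of infinite prime structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oudrar, Pouzet and Zaguia classified the minimal prime hereditary classes of graphs. We classify the minimal prime classes in every finite binary signature, determine when two descriptions give the same class, and count the classes that do not come from words. The classification follows from a theorem on unavoidable substructures of infinite prime structures, which for graphs was known in the absence of an infinite clique or of an infinite independent set. We deduce that a structure with minimal prime age has a kernel of size at most two, answering a problem of Oudrar, Pouzet and Zaguia.

## 1. Introduction

Fix a finite set $\Lambda$ of at least two colours with an involution $a\mapsto\bar a$, and a nonempty finite set $U$ of vertex colours. A *structure* is a set of $U$-coloured vertices with a colour $c(u,v)\in\Lambda$ for all $u\ne v$, such that $c(v,u)=\overline{c(u,v)}$. This covers every finite signature of unary and binary relations: colour a pair by the relations holding in each direction, and a vertex by its unary relations and loops. Substructures and embeddings are always induced.

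A vertex $v\notin A$ *splits* $A$ if $c(v,\cdot)$ is not constant on $A$. A *module* is a set that no vertex splits. A structure is *prime* if its only modules are the empty set, the singletons and the whole set. A hereditary class of finite structures is *minimal prime* if it contains infinitely many primes but no proper hereditary subclass does. The *age* of a structure is the class of finite structures that embed in it.

### Previous results

- Oudrar, Pouzet and Zaguia [1, 2] proved that the minimal prime classes of graphs are eleven explicit ages together with the ages associated with uniformly recurrent 0–1 words. They deduced the cases of posets and bichains. For general binary structures they proved existence and well-quasi-ordering, and asked whether kernels have at most two elements [1, Problem 1].
- Their classification uses the list of unavoidable subgraphs of large finite prime graphs due to Chudnovsky, Kim, Oum and Seymour [3]; see also [4]. Analogous lists exist for permutations [5] and tournaments [6].
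- Pouzet and Zaguia [7] found the four unavoidable subgraphs of infinite prime graphs with no infinite clique.
- For classes given by finitely many forbidden structures, having finitely many primes is decidable for permutations [9] and for graphs [10].

We treat all finite binary signatures and all infinite prime structures. The proofs do not use the results above. Two families of structures occur.

### Chains

Let $\Sigma=\{(a,b,e)\in\Lambda\times\Lambda\times U:a\neq b\}$. A word $w=(a_j,b_j,e_j)_{j\in I}$ over $\Sigma$, on an interval $I\subseteq\mathbb Z$, defines the *chain* $S_w$ with vertex set $I$. Vertex $j$ has colour $e_j$, and
$$c(i,j)=a_j\quad(i\le j-2),\qquad c(j-1,j)=b_j .$$

A *minimal subshift* is a minimal nonempty closed shift-invariant set $X\subseteq\Sigma^{\mathbb Z}$. Its words are uniformly recurrent and all have the same factors. So $\mathcal W(X)=\operatorname{Age}(S_w)$ does not depend on $w\in X$.

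Call $X$ *flat*, of colour $a$, if $a_j=a$ throughout its words. In that case put $w^\dagger_j=(\bar a,\overline{b_{1-j}},e_{-j})$. The map $j\mapsto-j$ is an isomorphism $S_{w^\dagger}\to S_w$, and $X^\dagger=\{w^\dagger:w\in X\}$ is a minimal subshift. When $X$ is not flat, terms involving $\dagger$ are to be omitted.

### Templates

A *ladder* $T$ defines, for each interval $I\subseteq\mathbb Z$, a structure $T(I)$ on $K\cup\{x_i,y_i:i\in I\}$. It has two *rows* $x,y$ and *columns* $\{x_i,y_i\}$. Its data are:

- a vertex colour for each row;
- a matrix $\Delta=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}$ indexed by $x,y$, with $c(s_i,t_j)=\Delta(s,t)$ for $i<j$;
- a colour $\mu=c(x_i,y_i)$;
- a finite structure $K$ of *constants*, each with a *pattern* $\pi(v)=(c(v,x_i),c(v,y_i))$ independent of $i$.

Thus $c(x_i,y_j)$ equals $\beta$, $\mu$ or $\bar\gamma$ according as $i<j$, $i=j$ or $i>j$. The ladder is *linked* if these three colours are not all equal. It is a *half ladder* if $\mu=\beta\ne\bar\gamma$, and a *matching ladder* if $\mu\neq\beta=\bar\gamma$.

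A *template* is a half ladder or matching ladder satisfying one of the following conditions.

- **(A)** $K=\emptyset$, $(\alpha,\beta)\ne(\gamma,\delta)$ and $(\alpha,\gamma)\neq(\beta,\delta)$.
- **(B)** $K=\{z\}$, $\alpha=\beta=\gamma=\delta$, and $\pi(z)$ has distinct entries.
- **(C)** $K=\{z\}$, $\alpha=\gamma\ne\beta=\delta$, and $\pi(z)$ has distinct entries and differs from $(\alpha,\beta)$.
- **(D)** $K=\{p,z\}$, $\alpha=\gamma\ne\beta=\delta$, $\pi(p)=(\alpha,\beta)$, and $\pi(z)=(\varepsilon,\varepsilon)$ with $\varepsilon\ne c(z,p)$.

Write $\mathcal A(T)=\operatorname{Age}(T(\mathbb Z))$ and $T_n=T([1,n])$.

Exchanging the rows ($\sigma$) and reversing the order of the columns ($\tau$) act on ladders, with
$$\sigma\Delta=\begin{pmatrix}\delta&\gamma\\ \beta&\alpha\end{pmatrix},\quad \sigma\mu=\bar\mu,\qquad \tau\Delta=\begin{pmatrix}\bar\alpha&\bar\gamma\\ \bar\beta&\bar\delta\end{pmatrix},\quad \tau\mu=\mu .$$
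Two templates are *equivalent* if they differ by one of $1,\sigma,\tau,\sigma\tau$, where for half ladders we afterwards reset $\mu$ to the new $\beta$. Equivalent templates have the same age. Indeed, when $\mu\in\{\beta,\bar\gamma\}$, every finite substructure has a copy using no column twice.

### New results

Let $\mathbb N=\{0,1,\dots\}$.

**Theorem 1.** *Every infinite prime structure embeds $T(\mathbb N)$ or $T(-\mathbb N)$ for a template $T$, or $S_w$ for a word $w$ on $\mathbb N$ or $-\mathbb N$. Each of these structures becomes prime after deleting at most six vertices.*

**Theorem 2.**

(a) *The minimal prime classes are exactly the classes $\mathcal A(T)$, for templates $T$, and $\mathcal W(X)$, for minimal subshifts $X$. Every hereditary class with infinitely many primes contains one of them.*

(b) *The two families are disjoint. We have $\mathcal A(T)=\mathcal A(T')$ if and only if $T$ and $T'$ are equivalent, and $\mathcal W(X)=\mathcal W(Y)$ if and only if $Y\in\{X,X^\dagger\}$.*

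(c) *Let $k=|\Lambda|$, $u=|U|$ and $s=|\{a:a=\bar a\}|$. Put $m_0=k+s(k-2)$ and $m_1=k(k-1)+(k-s)(k-2)$. The numbers of classes $\mathcal A(T)$ of the four types are*
$$N_A=\tfrac{u^2}4\big[2k^3(k-1)-m_0-2m_1+s(k-1)(sk-1)\big]+\tfrac u4\big[(k-1)(k+s^2-2s)+(2k-1)s(s-1)\big],$$
$$N_B=\tfrac{u^3}4k(k-1)\big(m_0+s(k-1)\big),\quad N_C=\tfrac{u^3}2m_1(k^2-k-1),\quad N_D=\tfrac{u^4}2m_1k(k-1).$$

For $u=1$ this gives the following values. The first line recovers the eleven classes of [1, 2].

| Structures | $(k,s)$ | A | B | C | D | Total |
|---|---|---|---|---|---|---|
| graphs | (2,2) | 6 | 2 | 1 | 2 | 11 |
| tournaments | (2,0) | 3 | 1 | 1 | 2 | 7 |
| oriented graphs | (3,1) | 24 | 9 | 20 | 24 | 77 |
| 3-edge-coloured complete graphs | (3,3) | 45 | 18 | 15 | 18 | 96 |
| loopless digraphs | (4,2) | 103 | 42 | 88 | 96 | 329 |

Part (a) also extends [3]. For each $n$, every sufficiently large finite prime structure contains some $T_n$ or a chain on $n$ vertices, since the class omitting these contains no listed class.

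The *kernel* of a structure is the set of vertices whose deletion changes its age. A *bound* of a hereditary class is a minimal structure outside it. A class is *labelled wqo* if it is well-quasi-ordered (wqo) under embeddings that weakly increase labels, for vertex labels from any wqo.

**Theorem 3.**

(a) *A structure with age $\mathcal A(T)$ has a kernel of size exactly $|K|$, and one with age $\mathcal W(X)$ has empty kernel. Hence every structure with minimal prime age has a kernel of size at most two.*

(b) *Every $\mathcal A(T)$ is labelled wqo. No $\mathcal W(X)$ is wqo with two marked vertices. With one marked vertex, $\mathcal W(X)$ is wqo if and only if $X$ is periodic.*

(c) *Every $\mathcal A(T)$ has finitely many bounds. The class $\mathcal W(X)$ has finitely many bounds if and only if $X$ is periodic and is not flat of a colour $a=\bar a$.*

(d) *It is decidable whether a class given by finitely many forbidden structures contains infinitely many primes.*

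(e) *A countably infinite prime structure embeds in all its infinite prime substructures if and only if it is mutually embeddable with some $T(\pm\mathbb N)$, or with $S_w$ for a periodic word $w$ on $\pm\mathbb N$. In particular, the age of such a structure is minimal prime.*

Part (a) answers [1, Problem 1]. Part (e) answers the countable, finite-signature case of a problem of Oudrar recorded in [8, Problem 1]. For graphs, parts (a)–(c) are essentially in [2], and (d) is in [10].

The tools used are Ramsey's theorem, König's lemma, Łoś's theorem, Dickson's lemma, and Higman's lemma that finite sequences over a wqo are wqo.

## 2. Infinite prime structures

The first lemma adapts [3, Proposition 2.1]. For a vertex $p$ of a structure on $V$, let $\Gamma_p$ be the digraph on $V\setminus\{p\}$ in which $u\to v$ when $v$ splits $\{p,u\}$.

**Lemma 4.** *A structure is prime if and only if every $\Gamma_p$ is strongly connected. Every shortest directed path in $\Gamma_p$ is a chain.*

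*Proof.* A set $A\cup\{p\}$ is a module exactly when no arc leaves $A$. On a shortest path $v_0\to\dots\to v_n$ we have $c(v_i,v_j)=c(p,v_j)$ for $i\le j-2$, while $c(v_{j-1},v_j)\ne c(p,v_j)$. ∎

We now prove the first assertion of Theorem 1. Let $G$ be an infinite prime structure on $V$ that embeds no $T(\pm\mathbb N)$ with $T$ a template. We shall find an infinite chain.

Let $G^*$ be the ultrapower of $G$ by a nonprincipal ultrafilter on $\mathbb N$, with vertex set $V^*\supseteq V$. Limits and "almost all" refer to this ultrafilter. We represent $x\in V^*$ by a sequence $x(i)$.

Elements of $V^*\setminus V$ are *new*. If $x$ is new, then $x(i)$ avoids any given finite set for almost all $i$. A new element is *mixed* if it splits $V$. When $x\ne y$, or when $x=y$ is new, put
$$d(x,y)=\lim_i c(x(i),y).$$
Call distinct $x,y$ *linked* if $d(x,y)\ne c(x,y)$ or $d(y,x)\ne c(y,x)$. Since $d=c$ whenever one argument lies in $V$, linked elements are both new.

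### Step 1. Linked elements give ladders

Let $x,y$ be linked, and put $\pi(v)=(c(v,x),c(v,y))$ for $v\in V$. For finite $K\subseteq V$, let $L$ be the ladder with constants $K$, these patterns, the vertex colours of $x$ and $y$, and
$$\Delta(s,t)=d(s,t),\qquad\mu=c(x,y).$$
This ladder is linked.

We embed $L(\mathbb N)$ in $G$ by choosing its columns $(x(i),y(i))$ successively. We require that the new column:

1. is disjoint from $K$ and the earlier columns;
2. has the same colours as $(x,y)$, internally and towards $K$ and the earlier columns;
3. satisfies $c(s(i),t)=d(s,t)$ for $s,t\in\{x,y\}$.

Almost every $i$ meets these finitely many requirements, and they give the desired embedding.

The same substructure is a copy of $(\tau L)(-\mathbb N)$. A linked ladder with $\beta=\bar\gamma$ is a matching ladder. If $\beta\neq\bar\gamma$, keeping only the vertices $x_{2i-1},y_{2i}$ turns it into a half ladder and changes no data other than $\mu$. Therefore, for every $K$, *neither $L$ nor $\tau L$ satisfies any of (A)–(D).*

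### Step 2. Linked elements are almost indistinguishable over $V$

*If $x$ is mixed and linked to $y$, there is $P\subseteq V$ with $|P|\le1$ such that no vertex of $V\setminus P$ splits $P\cup\{x,y\}$.*

Since (A) fails, we may assume that $(\alpha,\beta)=(\gamma,\delta)$, after applying $\tau$ if necessary. Applying $\tau$ does not change patterns.

If $\alpha=\beta$, the failure of (B) shows that $P=\emptyset$ works.

Otherwise let $P=\{v\in V:\pi(v)=(\alpha,\beta)\}$. Since (C) fails, each $z\in V\setminus P$ has a pattern of the form $(\varepsilon,\varepsilon)$. Since (D) fails, $c(z,p)=\varepsilon$ for every $p\in P$. So $z$ does not split $P\cup\{x,y\}$. In particular, $P$ is a module of $G$. As $x$ is mixed, $P\ne V$, and hence $|P|\le1$.

### Step 3. Modules of the ultrapower

For mixed $x$, let $P_x$ be the set of $p\in V$ such that no vertex of $V\setminus\{p\}$ splits $\{p,x\}$. Two such vertices would form a module of $G$, so $|P_x|\le1$. Put $W_x=V\setminus P_x$ and
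$$Q_x=\{y\in V^*\setminus W_x:\ c(v,y)=c(v,x)\text{ for all }v\in W_x\}.$$
Then $x\in Q_x$ and $Q_x\cap V=P_x$. We need four facts.

(i) *The element $x$ splits $W_x$.* This is clear if $P_x=\emptyset$. If $P_x=\{p\}$, it holds because $p$ splits $V\setminus\{p\}$.

(ii) *Every new $y\in Q_x$ is mixed, and $Q_y=Q_x$.* It is mixed by (i). If $P_x=\emptyset$, then $x$ and $y$ have the same colours to all of $V$. If $P_x=\{p\}$, then $p\in P_y$. In both cases $P_y=P_x$, and so $Q_y=Q_x$.

(iii) *Every element linked to a member of $Q_x$ lies in $Q_x$.* By (ii), we may take that member to be $x$. Apply Step 2, noting that its set $P$ is contained in $P_x$.

(iv) *The set $Q_x$ is a module of $G^*$.* Vertices of $W_x$ do not split it, by definition. Let $z\notin Q_x$ be new. Then $z(i)\in W_x$ for almost all $i$. So, by (iii), every $y\in Q_x$ satisfies $c(z,y)=d(z,y)=d(z,x)$.

### Step 4. Without mixed elements there is a chain on $\mathbb N$

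Suppose that no element is mixed. Then each pair in $V$ is split by only finitely many vertices, since a sequence of distinct splitters would represent a mixed element.

Thus, for any $p\in V$, the digraph $\Gamma_p$ is infinite and strongly connected, with finite out-degrees. By König's lemma it has an infinite directed path all of whose initial segments are shortest paths. By Lemma 4, this is a chain indexed by $\mathbb N$.

### Step 5. With a mixed element there is a chain on $-\mathbb N$

Let $x$ be mixed. For $v\in W_x$ put $q(v)=c(v,x)$. For distinct $u,v\in W_x$, write $u\to v$ when $c(v,u)\neq q(v)$.

This digraph is strongly connected. If $P_x=\{p\}$, it is $\Gamma_p$. If $P_x=\emptyset$, a nonempty proper set with no leaving arc would be a module of $G$, hence a singleton, and its element would belong to $P_x$.

By (i), $q$ is not constant. Let $F$ be the vertex set of a finite closed walk through two vertices with different values of $q$. Let $h(u)$ be the directed distance from $u$ to $F$. Then
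$$c(v,u)=q(v)\quad\text{whenever }h(u)\ge h(v)+2.\tag{1}$$

*The function $h$ is unbounded.* Otherwise choose a new $y\in Q_x$ with $n=\lim_i h(y(i))$ least. Since $F$ is finite, $n\ge1$. For almost all $i$, choose $z(i)$ with $y(i)\to z(i)$ and $h(z(i))=n-1$. Then
$$d(z,y)=\lim_i q(z(i))\ne c(z,y).$$
So $z$ is linked to $y$. Hence $z$ is new and lies in $Q_x$, contradicting the choice of $y$.

For each $i$ we can therefore choose a path $r_i(i)\to\dots\to r_1(i)\to r_0(i)$ with $h(r_n(i))=n$. The sequences $(r_n(i))_{i\ge n}$ represent distinct elements $r_n\in V^*$, and $r_0\in F$. By (1), $r_n$ splits $\{r_{n+1},r_{n+2}\}$.

*For $n\ge2$, the elements $r_n$ and $r_{n+1}$ are not linked.* Suppose they are. Then $r_n$ is new. By (1), $c(v,r_n)=q(v)$ for $v\in F$, so $r_n$ is mixed. The module $Q_{r_n}$ contains $r_n$ and $r_{n+1}$, and hence successively $r_{n-1},\dots,r_0$. Thus $r_0\in P_{r_n}$. But $r_0\to v$ for some $v\in F$, and this $v$ splits $\{r_0,r_n\}$, a contradiction.

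Consequently, for $n\geq 2$,
$$\lim_i c(r_n(i),r_{n+1})=c(r_n,r_{n+1})\ne\lim_i q(r_n(i)).$$
Call $i$ *$n$-good* if $r_{n+1}(j)\to r_n(i)$ for almost all $j$. The display shows that almost all $i$ are $n$-good.

Choose a 2-good $i_2$. Given an $n$-good $i_n$, choose an $(n+1)$-good $i_{n+1}$ with $r_{n+1}(i_{n+1})\to r_n(i_n)$. Writing $v_n=r_n(i_n)$, we obtain
$$\dots\to v_4\to v_3\to v_2,\qquad h(v_n)=n.$$
By (1), this is a chain indexed by $-\mathbb N$. The first assertion of Theorem 1 is proved. ∎

## 3. The classification

A *core* of a structure is a set $C$ of at least two vertices, with finite complement, such that every module containing two vertices of $C$ contains $C$.

**Lemma 5.** *Every core is contained in a prime substructure.*

*Proof.* Take a minimal substructure $S\supseteq C$ in which $C$ is a core, and suppose that $M$ is a nontrivial module of $S$.

If $C\subseteq M$, then $C$ is a core of $M$, because modules of $M$ are modules of $S$.

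Otherwise $|M\cap C|\le1$. Delete all but one vertex $m$ of $M$, keeping $M\cap C$. If $N$ is a module of the result, then $N$ (when $m\notin N$) or $N\cup M$ (when $m\in N$) is a module of $S$ with the same intersection with $C$. So $C$ is still a core.

Both cases contradict minimality. ∎

**Lemma 6.** *The following sets are cores, provided they have at least two vertices.*

(a) *The chain $S_w$ without its first two vertices.*

(b) *For a template $T$, the structure $T(I)$ without its first three and last three columns.*

*Nothing is removed at an infinite end.*

*Proof.* Let $C$ be the stated set, and let $M$ be a module containing two vertices of $C$.

(a) If $M$ contains $i<j$, then it contains $j+1$, and so every later vertex. Suppose that $M$ omits a vertex of $C$. At most one element of $M$ precedes that vertex, so $M\cap C$ has two least elements $j<l$.

If $j=\min C$, then $j-1,j-2\notin M$, since otherwise $C\subseteq M$. If $j$ is not the minimum of $C$, then $j-1\notin M$, so one of $j-2,j-3$ is not in $M$. In either case $M$ omits $j-1$ and some $t\le j-2$. These two vertices have the same colour to $l$ and different colours to $j$. So one of them splits $M$, a contradiction.

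(b) Because $T$ is linked, the following hold for either row $s$ and $i<j<l$:

- if $s_i,s_j\in M$, then $M$ contains column $i$ or column $j$;
- if $s_i,s_j,s_l\in M$, then $M$ contains column $j$.

In particular, if $M$ contains two row vertices of $C$, then it contains some $x_i,y_j\in C$. Fix a column $l$ of $C$.

In type (A) there is a row $s$ such that $s_m$ splits $\{x_i,y_j\}$ whenever $m<i,j$. There is also a row $t$ such that $t_m$ does so whenever $m>i,j$. Take $x_i,y_j\in M\cap C$ and two columns before $\min(i,j,l-1)$. Their $s$-vertices lie in $M$, so one of these columns lies in $M$. Hence $t_{l-1},t_l,t_{l+1}\in M$, and column $l$ lies in $M$.

In types (B) and (C), the constant $z$ splits every $\{x_i,y_j\}$. In type (D), the constant $p$ does so, and $z$ splits any pair consisting of $p$ and a row vertex. So in all three types $M$ contains $z$ and another vertex $v\in C$.

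The vertex $v$ has pattern $(\alpha,\beta)\ne\pi(z)$ to every later column, or to every column if $v=p$. Thus $M$ contains the vertices of one fixed row in all those columns. It therefore contains a whole column $m\ge l+2$.

In types (C) and (D), column $m$ is split by both vertices of column $l$, and by $p$ if present, so these lie in $M$. In type (B), some row $s$ has $c(s_i,z)\ne\alpha$. Then $s_{l-1},s_l,s_{l+1}$ all split $\{z,x_m\}$, so again column $l$ lies in $M$. ∎

Lemmas 5 and 6 complete the proof of Theorem 1. They also show that every $\mathcal A(T)$ and every $\mathcal W(X)$ contains infinitely many primes.

**Lemma 7.** *Let $F$ be a prime substructure, with at least five vertices, of $S_w$ or of $T(I)$ for a template $T$.*

(a) *In $S_w$, the set $F$ is an interval once its least element, if any, is removed.*

(b) *In $T(I)$, the set $F$ contains $K$. If $|F|\ge4n+4$, then $F$ embeds $T_n$. If $I=\pm\mathbb N$ and $F$ is infinite, then $F$ embeds $T(I)$.*

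*Proof.* (a) If $j\in F$ and $j+1\notin F$, then $F\cap(-\infty,j]$ is a module of $F$. So $j$ is the least or greatest element of $F$.

(b) In types (B)–(D), suppose $z\notin F$. Deleting all columns after any given one then leaves a module of $F$, and some choice makes this module nontrivial. So $z\in F$. In type (D), if $p\notin F$, then $F\setminus\{z\}$ is a module. Hence $K\subseteq F$.

In a half ladder, list the row vertices as $\dots,x_i,y_i,x_{i+1},\dots$. The colour from an earlier to a later vertex depends only on their rows. Two consecutive vertices of $F\setminus K$ in the same row would form a module, so the rows alternate.

In a matching ladder, take two consecutive vertices of $F$ within one row. They form a module unless one of their columns lies wholly in $F$. So if $F$ has $m<\infty$ whole columns, it has at most $2m+1$ vertices in each row.

The remaining assertions follow in both cases. ∎

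**Proof of Theorem 2(a).** By Lemma 7 and uniform recurrence, each member of $\mathcal A(T)$ or $\mathcal W(X)$ embeds in every sufficiently large prime of that class. So these classes are minimal prime.

Now let $\mathcal C$ be hereditary with infinitely many primes. Suppose first that $\mathcal C$ contains arbitrarily long chains. The set
$$\{w\in\Sigma^{\mathbb Z}:\operatorname{Age}(S_w)\subseteq\mathcal C\}$$
is closed and shift-invariant, and it is nonempty by compactness. It contains a minimal subshift $X$, and then $\mathcal W(X)\subseteq\mathcal C$.

Otherwise, by Lemma 4, the digraphs $\Gamma_p$ of the primes in $\mathcal C$ have diameter at most some fixed $\ell$. This is a first-order property. Hence an ultraproduct of primes of $\mathcal C$ whose sizes tend to infinity is an infinite prime structure, and its age is contained in $\mathcal C$. It has no infinite chain, so Theorem 1 gives $\mathcal A(T)\subseteq\mathcal C$ for some template $T$.

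If $\mathcal C$ is minimal prime, the inclusion obtained is an equality. ∎

## 4. Uniqueness and counting

**Lemma 8.** *An embedding of a chain on $[l-9,l'+9]$ into a chain $S_w$ restricts to a translation or a reflection on $[l,l']$.*

*Proof.* We may assume $l<l'$. List the images in order as $p_0,\dots,p_n$, so that $n\ge19$. The chain condition says that, for $j\ge2$,
$$c(p_0,p_j)=\dots=c(p_{j-2},p_j)\ne c(p_{j-1},p_j).$$
We first prove a claim about such sequences of any length.

$(*)$ *If the largest term is $p_m$ and $m\ge4$, then $p_2,\dots,p_m$ are increasing consecutive integers and $m\ge n-1$.*

Suppose that $j\ge3$ and $p_j$ exceeds all earlier terms. Only the integer $p_j-1$ can have an exceptional colour to $p_j$ among these terms. So $p_{j-1}=p_j-1$, and $p_{j-1}$ also exceeds all its predecessors. Descending from $m$ proves the first assertion.

If $n\ge m+2$, then $p_{m+1},p_{m+2}<p_2<p_{m-1}$. Both therefore have colours $(a_{p_{m-1}},a_{p_m})$ to $(p_{m-1},p_m)$. But $p_{m+1}$ splits this pair and $p_{m+2}$ does not. This proves $(*)$.

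Let $p_m$ be the largest term of our sequence. By $(*)$ we may assume $m\le3$. If $p_j=p_m-1$ for some $j\ge8$, apply $(*)$ to $p_4,\dots,p_n$, and we are done.

Otherwise $c(p_m,p_j)=\overline{a_{p_m}}$ for all $j\geq8$. Thus, for $7\le i<j$, we have $c(p_i,p_j)=\overline{a_{p_m}}$ exactly when $j\ge i+2$. So both $p_7,\dots,p_n$ and its reverse satisfy the chain condition. In one of them the largest term has at least four predecessors. By $(*)$, the sequence $p_9,\dots,p_{n-2}$ has constant difference $1$ or $-1$. ∎

**Lemma 9.** *Let $X$ be a minimal subshift, and let $r$ be sufficiently large in terms of $X$. Let $w\in X$ and $w'\in\Sigma^{\mathbb Z}$, and let $f$ embed $S_{w'}[-r-11,r+11]$ in $S_w$ with $f(0)=0$. Then one of the following holds:*

- *$f(j)=j$ for $|j|\le r+2$, and $w'$ agrees with $w$ on $[-r,r]$;*
- *$X$ is flat, $f(j)=-j$ for $|j|\le r+2$, and $w'$ agrees with $w^\dagger$ on $[-r,r]$.*

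*Proof.* Lemma 8 gives the two possible forms of $f$. In the second case, for $|j|\le r$,
$$a_j=c_{S_w}(-r-2,j)=c_{S_{w'}}(r+2,-j)=\overline{a'_{r+2}}.$$
For large $r$, uniform recurrence then forces $X$ to be flat. Finally, the letter at $j$ is determined by the substructure on $j-2,j-1,j$. ∎

It follows that
$$\operatorname{Age}(S_{w'})\subseteq\mathcal W(X)\ \Longrightarrow\ w'\in X\cup X^\dagger\qquad(w'\in\Sigma^{\mathbb Z}).\tag{2}$$

**Proof of Theorem 2(b).** The statement on subshifts follows from (2). Disjointness of the two families follows from Theorem 3(b), which is proved independently below.

Suppose that $\mathcal A(T)=\mathcal A(T')$, and embed a very long $T_N$ in $T'(\mathbb Z)$. By Ramsey's theorem we may restrict to an embedding $f$ of $T_9$ with two properties:

- each row $s$ is mapped into a single row $\rho(s)$;
- if $\xi_i,\eta_i$ are the column indices of $f(x_i),f(y_i)$, the order type of $(\xi_i,\eta_i,\xi_j,\eta_j)$ is the same for all $i<j$.

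After reversing $T'$ if necessary, $\xi$ is increasing.

If $\xi_i\ge\eta_j$ for $i<j$, then $\eta_j\le\xi_1<\xi_i$ for all $i,j>1$. If $\eta_i\ge\xi_j$ for $i<j$, then $\eta_j\ge\xi_9>\xi_i$ for all $i,j<9$. Either case makes $c(x_i,y_j)$ constant for $1<i,j<9$, although $T$ is linked.

So $\xi_i<\eta_j$ and $\eta_i<\xi_j$ for $i<j$. Since $\eta_1<\xi_2<\eta_3$, the sequence $\eta$ is increasing too. Therefore $\Delta(s,t)=\Delta'(\rho(s),\rho(t))$.

By Lemmas 5 and 6, $T_9$ contains a prime with at least five vertices. Lemma 7 gives $K'\subseteq f(K)$. By symmetry $|K|=|K'|$, so $f$ maps $K$ isomorphically onto $K'$.

If $\rho$ were not injective, $\Delta$ would be constant and $T$ would have type (B). The constant $f(z)$ would then split a row of $T'$, which is impossible. So, after exchanging rows if necessary, all data except possibly $\mu$ agree.

For half ladders this proves equivalence. For matching ladders, $\xi_i\ne\eta_i$ would give $\mu=\beta$. Hence $\xi_i=\eta_i$ and $\mu=\mu'$. ∎

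**Proof of Theorem 2(c).** Half ladders and matching ladders each give $k^3(k-1)$ pairs $(\Delta,\mu)$. In the following sums, the half ladders are counted first.

The pairs with $\Delta$ constant number $(k-s)+s(k-1)=m_0$. Those with $\alpha=\gamma\ne\beta=\delta$ number
$$[k(k-1)-(k-s)]+(k-s)(k-1)=m_1,$$
and so do their reversals. The remaining $2k^3(k-1)-m_0-2m_1$ pairs have type (A). Their fixed points are as follows.

- For $\sigma$ we need $\alpha=\delta\ne\beta=\gamma$, with $\mu=\bar\mu$ in the matching case. This gives $(k-1)[(k-s)+s(s-1)]$ pairs.
- For $\tau$ we need $\alpha=\bar\alpha$, $\delta=\bar\delta$, $\gamma=\bar\beta$ and $\Delta$ nonconstant. This gives $s^2k(k-1)-s(k-1)$ pairs.
- For $\sigma\tau$ we need $\delta=\bar\alpha$, $\beta=\bar\beta$, $\gamma=\bar\gamma$ and $\Delta$ nonconstant, with $\mu=\bar\mu$ in the matching case. This gives $2ks(s-1)-s(s-1)$ pairs.

The row colours contribute a factor $u^2$ for $1$ and $\tau$, and a factor $u$ for $\sigma$ and $\sigma\tau$. Burnside's lemma gives $N_A$.

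There are $u^3k(k-1)m_0$ templates of type (B). Of these, $u^3k(k-1)s(k-1)$ are fixed by $\tau$, and none by $\sigma$ or $\sigma\tau$. This gives $N_B$.

There are $u^3m_1(k^2-k-1)$ templates of type (C) and $u^4m_1k(k-1)$ of type (D). Each equivalence class contains exactly two, because $\sigma$ acts without fixed points and the reversals are not templates. ∎

## 5. Proof of Theorem 3

The *runs* of a finite subset of $\mathbb Z$ are its maximal intervals. An increasing map between subsets of chains is an embedding if it preserves letters, translates each run, and sends different runs into different runs.

The next lemma uses the pumping idea of [10].

**Lemma 10.** *For each minimal subshift $X$ and each $m\geq1$, there is $w'\in\Sigma^{\mathbb Z}$ of period at most $|\Sigma|^m$ such that every substructure of $S_{w'}$ with at most $m$ vertices lies in $\mathcal W(X)$.*

*Proof.* In $w\in X$, find equal factors of length $m$ starting at positions $i<j\le i+|\Sigma|^m$. Let $w'$ repeat $w_i\cdots w_{j-1}$ periodically. Every factor of $w'$ of length at most $m$ occurs in $w$. By recurrence, the runs of any set of size at most $m$ can be placed in $w$ in order, with gaps between them. ∎

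### (a) Kernels

Let $R$ have the given age. Put $\kappa=|K|$ for $\mathcal A(T)$ and $\kappa=0$ for $\mathcal W(X)$. A vertex lies in the kernel exactly when it lies in every copy in $R$ of some member of the age.

Suppose there are $\kappa+1$ kernel vertices. Combining their witnesses gives a member $F$ of the age whose copies all contain those vertices. But $F$ has two copies in $T(\mathbb Z)$, or in $S_w$, that share at most $\kappa$ vertices. Their union embeds in $R$, a contradiction.

For the lower bound, fix a prime $F\in\mathcal A(T)$ with at least five vertices. The union of finitely many copies of $F$ in $R$ embeds in $T(\mathbb Z)$, so by Lemma 7 these copies share at least $\kappa$ vertices. Since $F$ is finite, all its copies in $R$ share at least $\kappa$ vertices. These lie in the kernel.

### (b) Labels

A labelled member of $\mathcal A(T)$ is given by a labelled subset of $K$ and a finite sequence of labelled subsets of a column. Higman's lemma shows that $\mathcal A(T)$ is labelled wqo.

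For $w\in X$, the structures $S_w[-9,n+9]$ with $0$ and $n$ marked, $n\geq1$, form an antichain by Lemma 8.

Suppose $X$ is not periodic, and hence infinite. Choose $w^1,w^2,\ldots\in X$ converging to some $w$, such that the sets $\{w^n,(w^n)^\dagger\}$ are pairwise disjoint and avoid $\{w,w^\dagger\}$. Then $w^m$ is outside the closure of $\{w^n,(w^n)^\dagger:n\ne m\}$. By Lemma 9, a long enough interval of $S_{w^m}$, centred and marked at $0$, embeds in no $(S_{w^n},0)$ with $n\ne m$. These intervals form an infinite antichain.

Suppose $X$ has period $\ell$. Compare runs by containment after translation by a multiple of $\ell$, requiring a marked vertex to go to a marked vertex. A run is described by a residue modulo $\ell$ and either its length or its lengths on the two sides of the mark. So this order is a wqo by Dickson's lemma. Higman's lemma, applied to sequences of runs, shows that $\mathcal W(X)$ is wqo with one marked vertex.

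### (c) Bounds

We use an argument of Pouzet [11]. If $\mathcal D$ is labelled wqo, then every antichain of one-vertex extensions of members of $\mathcal D$ is finite. To see this, label each old vertex by its colour to the added vertex and by the vertex colour of the latter. Taking $\mathcal D=\mathcal A(T)$ shows that $\mathcal A(T)$ has finitely many bounds.

If all bounds of $\mathcal W(X)$ have at most $m$ vertices, then the periodic word of Lemma 10 satisfies $\operatorname{Age}(S_{w'})\subseteq\mathcal W(X)$. By (2), $X$ is periodic. So assume from now on that $w\in X$ has period $\ell$.

Suppose $X$ is flat of colour $a=\bar a$. For each multiple $n\ge4$ of $\ell$, define a structure on $\mathbb Z/n\mathbb Z$ with vertex colours $e_j$, with $c(j-1,j)=b_j$, and with colour $a$ on nonconsecutive pairs. Deleting any vertex gives a member of $\mathcal W(X)$. The structure itself is not a member, because in $S_w$ the pairs not coloured $a$ form a path. So there are infinitely many bounds.

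In the remaining case, take $r\ge\ell$ large enough for Lemma 9. Put $N=r+12$ and $J=[-r-2,r+2]$. We claim that no bound $B$ contains $S_w[-N,N]$.

Suppose one does. Embed $B\setminus\{N\}$ and $B\setminus\{-N\}$ in $S_w$ by maps $f$ and $g$. Apply Lemma 9 to each, after shifting the target so that $0$ is fixed. The reflection case would make $X$ flat with $a=\bar a$, so it does not occur. The shifted target word agrees with $w$ on a full period, and so equals $w$. Thus we may assume that $f$ and $g$ are the identity on $J$.

Call $v\in B\setminus J$ *left* if $c(v,j)=a_j$ for all $|j|\le r$, and *right* otherwise. In $S_w$, every integer below $J$ satisfies this condition. An integer $t$ above $J$ does not, since that would give $a_j=\overline{a_t}$ for all $j$, the excluded case. Hence $f$ and $g$ send left vertices below $J$ and right vertices above $J$. Also, $-N$ is left and $N$ is right.

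Define $\varphi$ to be $f$ on left vertices, the identity on $J$, and $g$ on right vertices. It is injective. For left $u$ and right $v$ we have $c(\varphi(u),\varphi(v))=c(0,v)$, so it remains to check that $c(u,v)=c(0,v)$. This follows from $g$ if $u\ne-N$, from $f$ if $v\ne N$, and from the definition of $S_w$ if $(u,v)=(-N,N)$. So $\varphi$ embeds $B$ in $S_w$, a contradiction.

Let $\mathcal D$ consist of the members of $\mathcal W(X)$ that omit $S_w[-N,N]$. As subsets of $S_w$, they have runs of bounded length, so $\mathcal D$ is labelled wqo by Higman's lemma. By the claim, every bound is a one-vertex extension of a member of $\mathcal D$. Hence there are finitely many bounds.

### (d) Decidability

Let the forbidden structures of $\mathcal C$ have at most $m$ vertices. By Theorem 2(a), it suffices to decide whether $\mathcal C$ contains some $\mathcal A(T)$ or some $\mathcal W(X)$.

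There are finitely many templates, and $\mathcal A(T)\subseteq\mathcal C$ if and only if $T_m\in\mathcal C$.

By Lemma 10, $\mathcal C$ contains some $\mathcal W(X)$ if and only if it contains $\operatorname{Age}(S_w)$ for a word $w$ of period $\ell\le|\Sigma|^m$. For such $w$ it suffices to test whether $S_w[1,m(\ell+1)]\in\mathcal C$. Indeed, a finite set can be translated to start in $[1,\ell]$, and any difference greater than $\ell+1$ between successive elements can be reduced by $\ell$. Only finitely many tests are needed.

### (e) Minimal infinite prime structures

Suppose $G$ embeds in all its infinite prime substructures. By Theorem 1, $G$ embeds a listed structure $H$, and $H$ contains an infinite prime. So $G$ and $H$ are mutually embeddable.

If $H=S_w$, the same holds for every tail of $H$. In particular, $S_w$ embeds in its tail $\{j:|j|\ge10\}$. By Lemma 8, this embedding is a translation on $\{j:|j|\ge9\}$, since a reflection cannot map a ray into itself. The translation is nonzero, so a tail of $w$ is periodic. Replace $H$ by that tail.

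Conversely, by Lemma 7, each $T(\pm\mathbb N)$ and each periodic one-way chain embeds in all its infinite prime substructures. This property is preserved by mutual embeddability. The ages of these structures are minimal prime by Theorem 2(a). ∎
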